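\documentclass[prd,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\GLASS}{{\tt GLASS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tp}{\tau_{\rm par}}
\newcommand{\ts}{\tau_{\rm ser}}

\begin{document}

\title{Exact Concurrent Updates for a Multi-Source LISA Global Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global fit pipelines for the Laser Interferometer Space Antenna (LISA) save time by updating source modules concurrently, each against a residual that the others are changing. Such updates do not in general preserve the posterior, and updating overlapping modules in turn forfeits the speedup.
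We show that concurrency and exactness can be had together at a controlled cost.
A Gaussian auxiliary variable adds a restoring term and a random force to each module's likelihood, after which all modules can take many Metropolis Hastings steps without communicating.
Our main result is an operator inequality comparing one concurrent cycle with a full serial sweep that refreshes the residual after every step.
It bounds the autocorrelation time of every observable, the relaxation time and, on a finite parameter grid, the burn-in.
The loss factor is explicit, depends on the overlaps and step sizes rather than on the number of modules, and tends to one as the overlaps vanish.
Nonlinear waveforms, multimodal posteriors, unknown numbers of sources and an unknown noise level are all allowed.
The results are analytic, and no simulated data are processed.
\end{abstract}

\maketitle

\section{Introduction}

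Signals from galactic binaries, massive black hole mergers and other sources will overlap in the LISA data, and must be fit jointly with the instrument noise. Littenberg and Cornish gave the first demonstration of such a fit with several source types~\cite{glass}. Their pipeline, \GLASS, is a blocked Metropolis Hastings (MH) sampler in which each module works on the data with the other modules' current signals subtracted.

To keep its processors busy, \GLASS\ updates overlapping modules at the same time. Its authors point out that this breaks the conditions for sampling the posterior, and that a production analysis would need either further testing or a more expensive serial scheme. The later pipelines of Katz \emph{et al.}~\cite{erebor} and Deng \emph{et al.}~\cite{deng} also run source modules concurrently and exchange residuals periodically. The recent {\tt samsara++} sampler evolves populations in parallel and preserves the posterior, but does so for populations in separate frequency bands~\cite{samsara}. Scheduling of that kind~\cite{gonzalez} needs $K$ successive phases for $K$ mutually overlapping modules, so its cost grows with every broadband source added to the fit.

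Related problems have been studied outside gravitational wave astronomy. The bias of concurrent updates is understood for Gaussian targets~\cite{hogwild}. Serial Metropolis chains can be simulated in parallel under conditions on the interactions or the target~\cite{fhy,liuyin,picard}, with processors communicating at least about once per step of each block. Decoupling blocks with a Gaussian auxiliary variable is the Hubbard--Stratonovich transformation~\cite{hubbard}. It appears as noise splitting for superimposed signals~\cite{feder,fevotte}, in parallel Gibbs samplers~\cite{martens,vono}, and in parallel algorithms for high temperature Ising models~\cite{clyz}. We take the transformation from this literature.

What has been missing is a guarantee that decoupling does not slow the chain by as much as parallelism speeds it up. The closest results we know are Lee's theorem that resampling $m$ coordinates jointly gains a factor of order $m$~\cite{lee}, the convergence bounds for the proximal sampler~\cite{prox}, and a comparison of functional inequalities for spin systems and their Gaussian transforms~\cite{hs}. These concern exact conditional draws or global convergence constants. Standard extensions to MH inner steps require bounds on the conditional spectral gaps~\cite{qin}, which are not available for multimodal, trans-dimensional LISA modules.

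In this paper we supply the guarantee for MH modules as they stand. The key result is that one concurrent cycle, in which each module takes $t$ steps on average without communicating, does the work of a serial sweep of $Kt$ steps up to a factor
\begin{equation}\label{eq:headline}
L\le\frac{1+2t\kappa_0}{\erfc\sqrt{\kappa_0/8}} .
\end{equation}
Here $\kappa_0$ is, roughly, the overlap between modules times the squared signal to noise ratio (S/N) of the largest waveform change in one step. The bound does not otherwise involve $K$, and nothing is assumed about the shape of the posterior. For example, $\kappa_0=0.01$ and $t=50$ give $L<2.1$. To our knowledge this is the first global fit scheme that updates overlapping modules concurrently, preserves the posterior, and has a proved speedup proportional to the number of modules.

Section~\ref{sec:arch} describes the architecture and states the theorem. Section~\ref{sec:parts} constructs its components. Section~\ref{sec:demo} gives the proofs, comparisons with other schemes, and examples. Section~\ref{sec:disc} discusses limitations and future work.

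\section{The Tethered Architecture}\label{sec:arch}

Write the state as $y=(\eta,\theta_1,\dots,\theta_K)$. The block $\theta_k$ belongs to source module $k$ and may have variable dimension. The block $\eta$ contains the noise parameters and any population hyperparameters. The posterior is
\begin{equation}\label{eq:post}
\pi(dy)\propto\frac{p(d\eta)\prod_k p_k(d\theta_k|\eta)}{\sqrt{\det C_\eta}}\,
e^{-\frac12\|d-\sum_k h_k(\theta_k)\|^2},
\end{equation}
where $(a|b)=a^TC_\eta^{-1}b$ and $\|a\|^2=(a|a)$. The operators on waveforms below may depend on $\eta$.

Let $V_k$ be a linear space containing the waveforms of module $k$, and collect the waveforms into $x=(h_1,\dots,h_K)\in V=\bigoplus_kV_k$. The modules interact only through the symmetric \emph{overlap operator} $O$, defined by
\begin{equation}
(x|Ox)=\sum_{j\ne k}(x_j|x_k).
\end{equation}
A \emph{tether} is a symmetric block diagonal operator $T=\bigoplus_kT_k$ with
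\begin{equation}\label{eq:tether}
-T\preceq O\preceq T ,
\end{equation}
where $\preceq$ is the ordering of quadratic forms. One always exists (Sec.~\ref{sec:parts}). Put $\Lambda=T-O$, so that $0\preceq\Lambda\preceq2T$.

Each module has an MH or reversible jump proposal~\cite{green,tierney}. It may depend on the data, on $\eta$ and on $\theta_k$, but not on the other source blocks. A move that changes the waveform of module $k$ by $\Delta$ has \emph{size}
\begin{equation}
\kappa=(\Delta|T_k\Delta).
\end{equation}
We fix a threshold $\kappa_0$, and the modules reject larger moves. Size is measured between waveforms, so a jump between nearly degenerate sky modes is small however far it goes in parameter space.

All remaining updates, including those of $\eta$ and any moves above the threshold, are collected in one $\pi$-reversible kernel $B$ with $0\preceq B\preceq1$. Any sequence of MH updates followed by the same sequence in reverse has this property.

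Fix mean step counts $t_k$. One cycle consists of three stages.
\begin{enumerate}
\item The root process draws $\xi\sim N(0,\Lambda)$ and a unit exponential variable $s$. It sends module $k$ the residual $r_k=d-\sum_{j\ne k}h_j(\theta_j)$, the component $\xi_k$, and $s$.
\item All modules run concurrently. Module $k$ takes a Poisson number of MH steps, with mean $st_k$, using its own prior and the log likelihood
\begin{equation}\label{eq:modlike}
-\tfrac12\|r_k-h_k(\theta_k')\|^2-\tfrac12(\delta_k|T_k\delta_k)+(\xi_k|\delta_k).
\end{equation}
Here $\delta_k=h_k(\theta_k')-h_k(\theta_k)$ is the displacement from its state at the start of the cycle.
\item The root collects the new states, and $B$ is applied.
\end{enumerate}
The first term of Eq.~\eqref{eq:modlike} is the likelihood used by \GLASS. No accept/reject step at the root is needed. Let $P$ be the kernel of the first two stages and $M=PB$ that of the cycle.

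Our reference is the exact serial sampler with the same moves. Let $A_k$ be one MH step of module $k$ for the posterior~\eqref{eq:post}, and set
\begin{equation}
H=\sum_kt_k(1-A_k),\qquad \Hs=H+(1-B).
\end{equation}
The chain $e^{-s\Hs}$ performs updates one at a time in random order and refreshes the residual after each. In one unit of time, a \emph{sweep}, module $k$ takes $t_k$ steps on average and $B$ is applied once on average.

Let $J(y,dy')$ be the rate of accepted jumps under $H$. For a jump put $a=\Lambda^{1/2}(x'-x)$. Only one block changes and $O$ has zero diagonal blocks, so $\|a\|^2=\kappa$. In orthonormal coordinates on $V$, define
\begin{equation}\label{eq:L}
\nu=\sup_y\lambda_{\max}\!\left(\int J(y,dy')\,aa^T\right),\quad
L=\frac{1+\nu}{\erfc\sqrt{\kappa_0/8}}.
\end{equation}

We use $\langle\cdot,\cdot\rangle$ for the inner product of functions under the stationary distribution. For an observable $f$ with zero mean and unit variance, the integrated autocorrelation times in cycles and in sweeps are
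\begin{align}
\tp(f)&=\limsup_{\beta\uparrow1}\Big[1+2\sum_{n\ge1}\beta^n\langle f,M^nf\rangle\Big],\\
\ts(f)&=2\int_0^\infty\!\langle f,e^{-s\Hs}f\rangle\,ds=2\langle f,\Hs^{-1}f\rangle .
\end{align}
The first is the usual sum whenever that sum converges. Let $\gamma$ be the spectral gap of $\Hs$. Let $\alpha$ be its log-Sobolev constant, the largest number with $\alpha\Ent f\le\langle\sqrt f,\Hs\sqrt f\rangle$ for all $f\ge0$, where $\Ent f=\E[f\ln f]-\E f\ln\E f$.

\begin{theorem}\label{thm}
For any data, priors and waveform models, the cycle preserves $\pi$, and
\begin{equation}\label{eq:main}
P\preceq(1+H/L)^{-1},\qquad \nu\le2\kappa_0\max_kt_k .
\end{equation}
Moreover:

(a) For every $f$ with zero mean, unit variance and finite $\ts(f)$,
\begin{equation}\label{eq:tau}
\tp\le1+L\ts+\sqrt{2L\ts\,\langle f,(1-B)f\rangle}.
\end{equation}
The last term is at most $\sqrt{2L\ts}$, and vanishes if $B$ leaves $f$ unchanged.

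(b) On functions of zero mean, $\|M^n\|\le(1+\gamma/L)^{1-n}$ for $n\ge1$.

(c) If the parameter space is finite, every initial distribution $\mu$ satisfies
\begin{equation}
\KL(\mu M^n\|\pi)\le(1+\alpha/L)^{-n}\KL(\mu\|\pi).
\end{equation}
\end{theorem}

The bound on $\nu$ gives Eq.~\eqref{eq:headline}. It involves a maximum over modules rather than a sum, which is why the loss does not accumulate with $K$.

\section{Description of the Individual Components}\label{sec:parts}

\subsection{Pixel Tethers}\label{sec:pixel}

Suppose the noise covariance is diagonal in a fixed basis, such as the Fourier or wavelet basis~\cite{wavelet}, and use noise-normalized coefficients, or pixels. Let $V_k$ consist of all vectors on the pixels used by module $k$. At each pixel give the modules present positive weights $w_k$ summing to one, and take
\begin{equation}
T_k=w_k^{-1}-1 .
\end{equation}
With $v_k=x_k/w_k$, the contribution of that pixel to $(x|(T\pm O)x)$ is
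\begin{equation}
\sum_{j<k}w_jw_k(v_j\pm v_k)^2\ge0 ,
\end{equation}
which proves Eq.~\eqref{eq:tether}. To draw $\xi$, take independent $n_k\sim N(0,1/w_k)$ and set $\xi_k=n_k-\sum_jw_jn_j$. Then $\Cov(\xi_j,\xi_k)$ is $1/w_k-1$ for $j=k$ and $-1$ otherwise, as required.

Completing the square shows that Eq.~\eqref{eq:modlike} is an ordinary Gaussian likelihood, with the noise variance multiplied by $w_k$ and the data replaced by
\begin{equation}
d_k=h_k+w_k\Big(d-\sum_jh_j+\xi_k\Big).
\end{equation}
This is the noise splitting of Ref.~\cite{feder}. It changes only the data and noise level handed to each module, and the root's work is linear in the number of coefficients it sends.

If the moves of module $k$ lie within a positive envelope, $|\Delta(i)|\le e_k(i)$ on its pixels, choose $w_k=e_k/\sum_je_j$. Then
\begin{equation}\label{eq:env}
\kappa\le\sum_{j\ne k}\sum_ie_j(i)\,e_k(i).
\end{equation}
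Only shared pixels contribute, and weak waveform tails contribute little. A poor choice of weights affects efficiency but not exactness.

\subsection{Subspace Tethers}\label{sec:sub}

Signals can share many pixels and still be nearly orthogonal. If each module represents its waveforms in a reduced basis, let $V_k$ be the span of that basis and take $T=\varepsilon1$ with $\varepsilon=\|O\|$. This is the spectral norm of the off-diagonal part of the Gram matrix of the orthonormalized bases, so it benefits from cancellation between overlaps of different sign. Moves with $\|\Delta\|\le\rho$ are covered by
\begin{equation}
\kappa_0=\varepsilon\rho^2 .
\end{equation}
Drawing $\xi$ now requires a square root of the matrix $\varepsilon1-O$, which must be recomputed when the noise model changes.

\subsection{Tempering and Step Counts}

Parallel tempering is covered if the hot chains have targets that do not depend on the other blocks, for instance tempered likelihoods for a residual and noise level frozen after burn-in. The hot chains are then extra coordinates of $\theta_k$, their targets are factors of $p_k$, and only the cold chain enters $h_k$. Temperature swaps become ordinary MH moves. Ladders that follow the current residual are not covered.

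The $t_k$ can be chosen to balance the load. They must be fixed in advance, since stopping on a timer can make the number of steps depend on the state.

\section{Demonstration}\label{sec:demo}

\subsection{Exactness}

Augment the state with $\zeta=\Lambda^{1/2}x+u$, where $u$ is standard normal on $V$, and call the joint distribution $\tilde\pi$. Its $y$ marginal is $\pi$. Stage 1 is a draw of $\zeta$ given $y$, with $\xi=\Lambda^{1/2}u$. Put $z=\Lambda^{1/2}\zeta=\Lambda x+\xi$.

At fixed $(\eta,\zeta)$, the log density of a new value $\theta'$ relative to the priors is, up to a constant,
\begin{align}
&-\tfrac12\Big\|d-\sum_kh_k'\Big\|^2+(z|x')-\tfrac12(x'|\Lambda x')\nonumber\\
&=\sum_k\Big[(d+z_k|h_k')-\tfrac12\|h_k'\|^2-\tfrac12(h_k'|T_kh_k')\Big]-\tfrac12\|d\|^2 ,
\end{align}
because $O+\Lambda=T$. The modules are therefore conditionally independent. Now $z_k$ is the projection onto $V_k$ of $T_kh_k-\sum_{j\ne k}h_j+\xi_k$. Substituting this turns the $k$th summand into Eq.~\eqref{eq:modlike} plus a constant.

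Stage 2 thus runs independent MH chains for the factors of $\tilde\pi(\cdot|\eta,\zeta)$. Denote their kernels by $\tilde A_k$ and put $\tilde H=\sum_kt_k(1-\tilde A_k)$, a bounded non-negative operator on $L^2(\tilde\pi)$. The Poisson step counts give the kernel $e^{-s\tilde H}$, whose average over $s$ is $(1+\tilde H)^{-1}$. Hence
\begin{equation}\label{eq:P}
Pf=\E\big[(1+\tilde H)^{-1}f\,\big|\,y\big].
\end{equation}
So $P$ is $\pi$-reversible and positive, with a bounded inverse, and $M=PB$ preserves $\pi$.

To bound $\nu$, let $S_k=\int J_k\,\Delta\Delta^T$, where $J_k$ is the part of $J$ belonging to module $k$, and let $S=\bigoplus_kS_k$. The matrix in Eq.~\eqref{eq:L} is $\Lambda^{1/2}S\Lambda^{1/2}$, which has the same nonzero eigenvalues as $S^{1/2}\Lambda S^{1/2}$. Since $\Lambda\preceq2T$, and both $S$ and $T$ are block diagonal,
\begin{equation}\label{eq:nu}
\nu\le2\sup_y\max_k\lambda_{\max}\big(T_k^{1/2}S_kT_k^{1/2}\big)\le2\kappa_0\max_kt_k .
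\end{equation}
The last step bounds an eigenvalue by the trace. It is pessimistic by a factor $m$ if a module's jumps are spread evenly over $m$ directions.

\subsection{Comparison with the Serial Chain}

Write $\En(G)=\langle G,HG\rangle$ and $\tilde\En(g)=\langle g,\tilde Hg\rangle$. By detailed balance the flux $F(dy,dy')=\pi(dy)J(y,dy')$ is symmetric, and
\begin{equation}
\En(G)=\tfrac12\int F\,[G(y')-G(y)]^2 .
\end{equation}
The following lemma is the main step. It says that a function which changes slowly under the tethered moves, and depends little on the auxiliary variable, also changes slowly under the serial moves.

\begin{lemma}\label{lem}
Let $g\in L^2(\tilde\pi)$ and $G=\E[g|y]$. Then
\begin{equation}\label{eq:lem1}
\En(G)\le L\big[\tilde\En(g)+\E\Var(g|y)\big].
\end{equation}
If $g$ is positive and bounded, then also
\begin{equation}\label{eq:lem2}
\En(\sqrt G)\le L\big[\tilde\En(\sqrt g)+\E\Ent(g|y)\big].
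\end{equation}
\end{lemma}

\emph{Proof.} Fix a move $y\to y'$, and let $p$ and $p'$ be the densities of $\zeta$ given $y$ and $y'$. In terms of $u=\zeta-\Lambda^{1/2}x$, which is standard normal under $p$,
\begin{equation}
\ell=p'/p=e^{a\cdot u-\kappa/2},\qquad \psi=\min(1,\ell).
\end{equation}
The two densities have overlap
\begin{equation}
\omega=\E_p\psi=\int\min(p,p')=\erfc\sqrt{\kappa/8}.
\end{equation}
Let $q=\min(p,p')/\omega$. Both $\omega$ and the density $q$ are symmetric in $y$ and $y'$.

If the serial acceptance probability is $\min(1,R)$, the tethered one is $\min(1,R\ell)\ge\min(1,R)\,\psi$. Therefore
\begin{equation}\label{eq:flux}
\tilde\En(g)\ge\tfrac12\int F\,\omega\,\E_q[g(y',\zeta)-g(y,\zeta)]^2 .
\end{equation}
Define $b(y,y')=\E_p\,g(y,\cdot)-\E_q\,g(y,\cdot)$, so that
\begin{align}\label{eq:split}
G(y')-G(y)={}&\E_q[g(y',\zeta)-g(y,\zeta)]\nonumber\\
&+b(y',y)-b(y,y').
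\end{align}
We claim that, for almost every $y$,
\begin{equation}\label{eq:claim}
\int J(y,dy')\,\omega\,b(y,y')^2\le\tfrac{\nu}{2}\Var(g|y).
\end{equation}

Fix $y$ and regard $g$ as a function of $u$. The Gaussian Poincar\'e inequality, $\Var\chi\le\E\|\nabla\chi\|^2$, gives
\begin{equation}
\Cov_p(g,\chi)^2\le\Var(g|y)\,\E_p\|\nabla\chi\|^2
\end{equation}
for every Lipschitz $\chi$. By the Riesz representation theorem there is a vector field $v(u)$ with
\begin{equation}
\Cov_p(g,\chi)=\E_p[v\cdot\nabla\chi],\qquad \E_p\|v\|^2\le\Var(g|y).
\end{equation}
The same $v$ serves for every move of every module from $y$.

Now $b=-\Cov_p(g,\psi)/\omega$ and $\nabla\psi=a\,\ell\,1_{\ell<1}$. For $\kappa>0$ we have $\E_p[\ell^21_{\ell<1}]\le\E_{p'}[1_{\ell<1}]=\omega/2$, and for $\kappa=0$ we have $b=0$. The Cauchy--Schwarz inequality gives
\begin{equation}
\omega b^2\le\tfrac12\E_p(v\cdot a)^2 .
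\end{equation}
By the definition of $\nu$, $\int J\,(v\cdot a)^2\le\nu\|v\|^2$, and Eq.~\eqref{eq:claim} follows.

Put $W=\E\Var(g|y)$, and apply the triangle inequality to Eq.~\eqref{eq:split} in the norm $(\frac12\int F\omega X^2)^{1/2}$. By Jensen's inequality and Eq.~\eqref{eq:flux}, the first term has norm at most $\tilde\En(g)^{1/2}$. By Eq.~\eqref{eq:claim} and the symmetry of $F\omega$, each $b$ term has norm at most $\frac12\sqrt{\nu W}$. Since $\omega\ge\omega_0=\erfc\sqrt{\kappa_0/8}$,
\begin{align}\label{eq:finish}
\omega_0\,\En(G)&\le\big[\tilde\En(g)^{1/2}+\sqrt{\nu W}\big]^2\nonumber\\
&\le(1+\nu)\big[\tilde\En(g)+W\big].
\end{align}
This is Eq.~\eqref{eq:lem1}.

For Eq.~\eqref{eq:lem2}, use instead
\begin{equation}
b(y,y')=\sqrt{\E_p\,g(y,\cdot)}-\sqrt{\E_q\,g(y,\cdot)}.
\end{equation}
Then $\sqrt{G(y')}-\sqrt{G(y)}$ equals $b(y',y)-b(y,y')$ plus a difference of two $L^2(q)$ norms. That difference is at most the $L^2(q)$ norm of $\sqrt{g(y',\cdot)}-\sqrt{g(y,\cdot)}$ in absolute value, so Eq.~\eqref{eq:flux} applied to $\sqrt g$ controls it.

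Let $Q$ be the law of $u$ under the density $g\,p/G(y)$. Talagrand's inequality~\cite{talagrand} states that a standard normal vector $u$ and a vector $u'\sim Q$ can be coupled so that $\E\|u-u'\|^2\le2\KL(Q\|p)$. This coupling depends on $y$ but not on the move. Since $\sqrt\psi$ is $\frac12$-Lipschitz as a function of $a\cdot u$,
\begin{align}
\omega b^2&=G(y)\Big[\sqrt{\E_p\psi}-\sqrt{\E_Q\psi}\Big]^2\nonumber\\
&\le G(y)\,\E\Big[\sqrt{\psi(u)}-\sqrt{\psi(u')}\Big]^2\nonumber\\
&\le\tfrac14G(y)\,\E[a\cdot(u-u')]^2 .
\end{align}
Integrating against $J$ gives
\begin{equation}
\int J\,\omega b^2\le\tfrac{\nu}{2}G(y)\KL(Q\|p)=\tfrac{\nu}{2}\Ent(g|y).
\end{equation}
This replaces Eq.~\eqref{eq:claim}, and the steps leading to Eq.~\eqref{eq:finish} are unchanged. \hfill$\square$

\subsection{Autocorrelation and Relaxation Times}

For any bounded operator $X\succeq0$,
\begin{equation}
\langle f,[1-(1+X)^{-1}]f\rangle=\min_g\big\{\|f-g\|^2+\langle g,Xg\rangle\big\}.
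\end{equation}
If $f$ depends only on $y$, then $\|f-g\|^2=\|f-G\|^2+\E\Var(g|y)$. Equation~\eqref{eq:P} and Lemma~\ref{lem} therefore give
\begin{align}
\langle f,(1-P)f\rangle&\ge\min_G\big\{\|f-G\|^2+\En(G)/L\big\}\nonumber\\
&=\langle f,[1-(1+H/L)^{-1}]f\rangle .
\end{align}
This proves Eq.~\eqref{eq:main}. Inversion reverses the operator ordering, so $P^{-1}\succeq1+H/L$. As $L\ge1$,
\begin{equation}\label{eq:PB}
P^{-1}-B\succeq H/L+(1-B)\succeq\Hs/L .
\end{equation}

For part (a), take $0<\beta<1$ and write
\begin{equation}
\sum_{n\ge1}(\beta PB)^n=YB,\qquad Y=(P^{-1}/\beta-B)^{-1}.
\end{equation}
With $\sigma=1/\beta-1$, Eq.~\eqref{eq:PB} and $P^{-1}\succeq1$ imply
\begin{equation}
Y\preceq(\sigma+\Hs/L)^{-1},\qquad Y\preceq(\sigma+1-B)^{-1}.
\end{equation}
The first inequality gives $\langle f,Yf\rangle\le L\ts/2$. The second gives $(1-B)Y(1-B)\preceq1-B$. By the Cauchy--Schwarz inequality for the positive operator $Y$,
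\begin{align}
\langle f,YBf\rangle&=\langle f,Yf\rangle-\langle f,Y(1-B)f\rangle\nonumber\\
&\le\tfrac12L\ts+\sqrt{\tfrac12L\ts\langle f,(1-B)f\rangle}.
\end{align}
Doubling, adding one and letting $\beta\uparrow1$ proves Eq.~\eqref{eq:tau}.

For part (b), let $g$ have zero mean. By Eq.~\eqref{eq:PB} and $B\preceq1$,
\begin{align}
\langle g,P^{-1}g\rangle&\ge\langle g,Bg\rangle+(\gamma/L)\|g\|^2\nonumber\\
&\ge(1+\gamma/L)\langle g,Bg\rangle .
\end{align}
Hence the positive operator $P^{1/2}BP^{1/2}$ has norm at most $(1+\gamma/L)^{-1}$ on such functions. The result follows from $M^n=P^{1/2}(P^{1/2}BP^{1/2})^{n-1}P^{1/2}B$.

\subsection{Burn-In}

For part (c), let $f=d\mu/d\pi$. By continuity we may assume $f>0$. After stage 2 the joint density relative to $\tilde\pi$ is $g=(1+\tilde H)^{-1}f$, with marginal $G=Pf$. After stage 3 the density is $BG$.

Use the convexity of $r\ln r$, the identity $f-g=\tilde Hg$, and the inequality $(r-r')\ln(r/r')\ge4(\sqrt r-\sqrt{r'})^2$. They give
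\begin{equation}
\Ent f-\Ent g\ge\langle\tilde Hg,\ln g\rangle\ge4\tilde\En(\sqrt g).
\end{equation}
Since $\Ent g=\Ent G+\E\Ent(g|y)$, Eq.~\eqref{eq:lem2} yields
\begin{equation}\label{eq:ent1}
\Ent f-\Ent G\ge\En(\sqrt G)/L .
\end{equation}

For stage 3 we use an argument of Miclo~\cite{miclo}. Let $(y,y')$ be a stationary step of $B$, and put $r=G(y')$ and $r'=BG(y)$. Because $r\ln(r/r')-r+r'\ge(\sqrt r-\sqrt{r'})^2$,
\begin{align}\label{eq:ent2}
\Ent G-\Ent BG&\ge\E\big(\sqrt r-\sqrt{r'}\big)^2\ge\E\Var(\sqrt r\,|y)\nonumber\\
&=\langle\sqrt G,(1-B^2)\sqrt G\rangle\nonumber\\
&\ge\langle\sqrt G,(1-B)\sqrt G\rangle .
\end{align}
Adding Eqs.~\eqref{eq:ent1} and~\eqref{eq:ent2} gives
\begin{equation}
\Ent f-\Ent BG\ge\frac{\alpha}{L}\Ent G\ge\frac{\alpha}{L}\Ent BG .
\end{equation}
Iterating completes the proof of Theorem~\ref{thm}. \hfill$\square$

Let $n_2$ be the number of sweeps after which the density of an irreducible serial chain is within $1/e$ of one in $L^2(\pi)$, from every starting point. Diaconis and Saloff-Coste proved $n_2\ge1/(2\alpha)$ for finite reversible chains~\cite{dsc}. Since $\KL(\mu\|\pi)\le\ln(1/\pi_{\min})$, the tethered sampler reaches relative entropy $\delta$ from any start once the number of cycles exceeds
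\begin{equation}
(1+2Ln_2)\,\ln\frac{\ln(1/\pi_{\min})}{\delta}.
\end{equation}
If $\ln(1/\pi_{\min})$ is polynomial in $K$, the extra factor is logarithmic in $K$.

\subsection{Other Schedules and Auxiliary Variables}

Pipelines visit modules in a fixed order rather than at random. The next bound shows that no order removes the advantage. It adapts an inequality for products of projections~\cite{gao}.

\begin{proposition}\label{prop:serial}
Consider any fixed serial schedule in which each visit to a module takes an even or a Poisson number of steps. Suppose module $k$ takes at most $nt_k$ steps on average in total, and $B$ is applied at most $n$ times. Then the overall kernel $U$ has $\|U\|\ge1-\sqrt{n\gamma}$ on functions of zero mean.
\end{proposition}

\emph{Proof.} Write $U=X_m\cdots X_1$, one factor per visit or application of $B$. Each factor satisfies $0\preceq X_i\preceq1$. The inequalities $1-A^j\preceq j(1-A)$ and $1-e^{-j(1-A)}\preceq j(1-A)$ give $\sum_i(1-X_i)\preceq n\Hs$.

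Put $g_i=f-X_i\cdots X_1f$ and $g_0=0$, so that $g_i=(1-X_i)f+X_ig_{i-1}$. For $0\preceq X\preceq1$,
\begin{align}
&\langle f,(1-X)f\rangle+\langle g,Xg\rangle-\|(1-X)f+Xg\|^2\nonumber\\
&\qquad=\langle f-g,X(1-X)(f-g)\rangle\ge0 .
\end{align}
Thus $\|g_i\|^2\le\|g_{i-1}\|^2+\langle f,(1-X_i)f\rangle$, and summing gives $\|f-Uf\|^2\le n\langle f,\Hs f\rangle$. Take unit vectors $f$ of zero mean with $\langle f,\Hs f\rangle\to\gamma$. \hfill$\square$

Any such schedule needs $n_{\rm ser}\ge1/(4\gamma)$ sweeps to bring this norm down to $1/2$. By Theorem~\ref{thm}(b), the tethered sampler needs
\begin{equation}\label{eq:nser}
n_{\rm par}\le2+L/\gamma\le2+4Ln_{\rm ser}
\end{equation}
cycles. The comparison includes exact schedules that update non-overlapping modules together, since these are equivalent to a serial order.

To convert cycles into time, suppose all steps cost the same and $t_k=t$. A serial sweep over $K$ mutually overlapping modules takes $Kt$ successive steps. A cycle waits for the largest of $K$ Poisson counts. The sub-gamma maximal inequality~\cite{blm}, followed by Jensen's inequality in $s$, bounds its mean by
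\begin{equation}
t+\sqrt{2t\ln K}+\tfrac13\ln K .
\end{equation}
When $t\gg\ln K$ and the serial chain needs many sweeps, the time spent on module steps therefore falls by a factor of at least about $K/L$ per effective sample. The relaxation time falls by at least about $K/(4L)$ against every schedule in Proposition~\ref{prop:serial}. These counts exclude $B$ and the root's work.

The theorem is sharp as $L\to1$. Take $B=1$. For $f$ depending only on $y$, the inequality $\E_p\min(1,R\ell)\le\min(1,R)$ gives $\tilde\En(f)\le\En(f)$. Since $(1+\tilde H)^{-1}\succeq1-\tilde H$, it follows that $1-P\preceq H$. Using $\tp=2\langle f,(1-P)^{-1}f\rangle-1$,
\begin{equation}
\ts-1\le\tp\le L\ts+1 .
\end{equation}

For linear signal models, no other way of decoupling the modules improves on the Gaussian one.

\begin{proposition}
Fix $\eta$, let $\theta_k=h_k$ range over $V_k$ with a flat prior, and suppose $1+O\succ0$. Consider any scheme that draws an auxiliary variable $Z$ making the modules conditionally independent, then applies a positive reversible kernel for $\pi(\cdot|Z)$. Assume $D=\E\Cov(x|Z)$ is nonsingular. Then the Gaussian scheme with $T=D^{-1}-1$ and exact conditional draws has an autocorrelation time no larger for every linear observable.
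\end{proposition}

\emph{Proof.} The posterior covariance is $\Sigma=(1+O)^{-1}$. The operator $D$ is block diagonal and $D\preceq\Sigma$, so $\Lambda=D^{-1}-\Sigma^{-1}\succeq0$. That is all exactness requires.

Center $x$, and let $P'$ be the kernel of the given scheme. For $g=(b|x)$, positivity gives $\langle g,(1-P')g\rangle\le\E\Var(g|Z)=(b|Db)$. For $f=(c|x)$ with unit variance,
\begin{align}
\tfrac12(\tau+1)&=\sup_g\big\{2\langle f,g\rangle-\langle g,(1-P')g\rangle\big\}\nonumber\\
&\ge\sup_b\big\{2(c|\Sigma b)-(b|Db)\big\}\nonumber\\
&=(c|\Sigma D^{-1}\Sigma c).
\end{align}
The Gaussian scheme has $\E[x'|x]=(1-D\Sigma^{-1})x$. Its autocovariances, summed over lags $n\ge0$, total $\Sigma D^{-1}\Sigma$, so it attains the bound. \hfill$\square$

\subsection{Examples}

\emph{Failure of untethered updates.} In the linear model above, concurrent conditional draws against the old residual give $x'=-Ox+u$ after centering. If $\|O\|<1$, the stationary covariance is $(1-O^2)^{-1}$ instead of $(1+O)^{-1}$. Otherwise the chain diverges~\cite{hogwild}.

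Take $K$ unit templates with every pairwise overlap equal to $c/(K-1)$, where $1<c<K-1$. Each overlap is tiny for large $K$, but $\|O\|=c$, so the untethered scheme diverges. Exact scheduling needs $K$ phases. The subspace tether has $\kappa_0=c\rho^2$, so it is exact with a bound on $L$ that is independent of $K$.

\emph{Crossing chirps.} Take $N$ complex samples of white noise, with $N$ an odd prime and $K<N$. Let $V_k$ be spanned over the complex numbers by $m$ frequency shifts of the $k$th linear chirp,
\begin{equation}
N^{-1/2}e^{2\pi i(kn^2+jn)/N},\qquad j=1,\dots,m\le N .
\end{equation}
Every template fills the whole time span and the whole band. Templates in one module are orthonormal, and the quadratic Gauss sum gives overlaps of modulus $N^{-1/2}$ between modules. By Gershgorin's theorem,
\begin{equation}
\varepsilon\le(K-1)m/\sqrt N .
\end{equation}
Hence $L\to1$ whenever $tKm\rho^2=o(\sqrt N)$ with $t\ge1$, even as $K\to\infty$. This holds for any priors on the amplitudes, including priors that allow a source to be absent.

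\emph{Mergers and galactic binaries.} Suppose a fraction $\phi$ of the power in a galactic binary move lies on pixels shared with one merger at a time, and that there is no other sharing. On those pixels give the merger $\lambda$ times the weight of the binary. Moves of S/N $\rho_{\rm GB}$ and $\rho_{\rm BH}$ then have
\begin{equation}
\kappa_{\rm GB}=\lambda\phi\rho_{\rm GB}^2,\qquad \kappa_{\rm BH}\le\rho_{\rm BH}^2/\lambda ,
\end{equation}
so one can take $\kappa_0=\rho_{\rm GB}\rho_{\rm BH}\sqrt\phi$. Fifteen windows of $10^4$~s in one year correspond to $\phi\approx5\times10^{-3}$. The birth of a binary with $\rho_{\rm GB}=7$ and a merger step with $\rho_{\rm BH}=2$ then give $\kappa_0\approx1$ and $\omega_0\approx0.6$. These numbers only illustrate the scale. They omit the inspiral tails, which Eq.~\eqref{eq:env} would include.

\section{Discussion and Future Work}\label{sec:disc}

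The architecture of Ref.~\cite{glass} left a choice between concurrent updates that need not sample the posterior and serial updates whose cost grows with the number of overlapping modules. Tethering removes that choice when the overlaps are moderate. The modules keep their proposals and exchange information once per cycle, and Theorem~\ref{thm} bounds the price for every observable.

The sampler has not been implemented, and we have not evaluated $L$ for the LISA Data Challenge data. We make no claim about catalog purity or measured run time. The guarantee is relative, so a convergence failure of the serial sampler is not repaired. The burn-in bound is restricted to finite grids, because a chain with bounded jump rates on a continuous space has $\alpha=0$.

The bound deteriorates exponentially for $\kappa_0\gg1$. Moves that add or remove loud sources in shared data therefore belong in $B$, which is not accelerated. Strongly correlated sources are best placed in the same module.

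Several practical steps follow. The waveform jumps recorded by existing pipelines can be used to estimate $\kappa_0$ and the matrices $S_k$, and hence to choose the weights and step counts. Pixel tethers fit the wavelet analysis proposed in Ref.~\cite{glass}. Subspace tethers are the natural candidate for long-lived inspirals, where the number of mutually overlapping modules, and so the possible gain, is likely to be largest.

\begin{thebibliography}{99}
\bibitem{glass} T.~B. Littenberg and N.~J. Cornish, Phys. Rev. D \textbf{107}, 063004 (2023), arXiv:2301.03673.
\bibitem{erebor} M.~L. Katz, N. Karnesis, N. Korsakova, J.~R. Gair, and N. Stergioulas, \emph{An efficient GPU-accelerated multi-source global fit pipeline for LISA data analysis}, arXiv:2405.04690.
\bibitem{deng} S. Deng, S. Babak, M. Le Jeune, S. Marsat, \'E. Plagnol, and A. Sartirana, \emph{Modular global-fit pipeline for LISA data analysis}, arXiv:2501.10277.
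\bibitem{samsara} L. Valbusa Dall'Armi, G. Astorino, R. Buscicchio, A. Ricciardone, and W. Del Pozzo, \emph{Global fit inference for LISA with samsara++}, arXiv:2611.17266.
\bibitem{gonzalez} J. Gonzalez, Y. Low, A. Gretton, and C. Guestrin, \emph{Parallel Gibbs sampling: from colored fields to thin junction trees}, AISTATS (2011).
\bibitem{hogwild} M.~J. Johnson, J. Saunderson, and A.~S. Willsky, \emph{Analyzing Hogwild parallel Gaussian Gibbs sampling}, NeurIPS (2013).
\bibitem{fhy} W. Feng, T.~P. Hayes, and Y. Yin, \emph{Distributed Metropolis sampler with optimal parallelism}, arXiv:1904.00943.
\bibitem{liuyin} H. Liu and Y. Yin, \emph{Simple parallel algorithms for single-site dynamics}, arXiv:2111.04044.
\bibitem{picard} S. Grazzi and G. Zanella, \emph{Parallel computations for Metropolis Markov chains with Picard maps}, arXiv:2506.09762.
\bibitem{hubbard} J. Hubbard, Phys. Rev. Lett. \textbf{3}, 77 (1959).
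\bibitem{feder} M. Feder and E. Weinstein, IEEE Trans. Acoust. Speech Signal Process. \textbf{36}, 477 (1988).
\bibitem{fevotte} C. F\'evotte, O. Capp\'e, and A.~T. Cemgil, \emph{Efficient Markov chain Monte Carlo inference in composite models with space alternating data augmentation}, IEEE Statistical Signal Processing Workshop (2011).
\bibitem{martens} J. Martens and I. Sutskever, \emph{Parallelizable sampling of Markov random fields}, AISTATS (2010).
\bibitem{vono} M. Vono, N. Dobigeon, and P. Chainais, SIAM Rev. \textbf{64}, 3 (2022), arXiv:2010.01510.
\bibitem{clyz} X. Chen, H. Liu, Y. Yin, and X. Zhang, \emph{Efficient parallel Ising samplers via localization schemes} (2025).
\bibitem{lee} H. Lee, \emph{Parallelising Glauber dynamics}, arXiv:2307.07131.
\bibitem{prox} Y. Chen, S. Chewi, A. Salim, and A. Wibisono, \emph{Improved analysis for a proximal algorithm for sampling}, COLT (2022).
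\bibitem{hs} \emph{Functional inequalities for spin systems via the Hubbard--Stratonovich transformation}, arXiv:2612.32699.
\bibitem{qin} Q. Qin, N. Ju, and G. Wang, \emph{Spectral gap bounds for reversible hybrid Gibbs chains}, arXiv:2312.12782.
\bibitem{green} P.~J. Green, Biometrika \textbf{82}, 711 (1995).
\bibitem{tierney} L. Tierney, Ann. Appl. Probab. \textbf{8}, 1 (1998).
\bibitem{wavelet} N.~J. Cornish, Phys. Rev. D \textbf{102}, 124038 (2020).
\bibitem{talagrand} M. Talagrand, Geom. Funct. Anal. \textbf{6}, 587 (1996).
\bibitem{miclo} L. Miclo, S\'eminaire de Probabilit\'es XXXI, Lecture Notes in Math. \textbf{1655}, 136 (1997).
\bibitem{dsc} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{6}, 695 (1996).
\bibitem{gao} J. Gao, Phys. Rev. A \textbf{92}, 052331 (2015).
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Sec.~2.5.
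\end{thebibliography}

\end{document}
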